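\documentclass{amsart}

\usepackage{latexsym,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\W{\mathcal{W}}
\def\D{\mathcal{D}}
\def\ZZ{\mathcal{Z}}
\def\Ric{\mathrm{Ric}}
\def\tn{\widetilde{\nabla}}
\def\hn{\widehat{\nabla}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[Totally umbilical hypersurfaces]{Totally umbilical hypersurfaces\\ of Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, in every dimension, the Riemannian Einstein manifolds that are locally foliated by totally umbilical hypersurfaces, and with them the totally umbilical hypersurfaces that are transversal to a Killing field. Apart from totally geodesic hypersurfaces and fibres of warped products, these occur only in generalized Kottler metrics and in the four-dimensional C-metrics. We deduce that a compact Einstein manifold of non-constant curvature has only finitely many maximal totally umbilical hypersurfaces that are not totally geodesic, and that all of them are compact. We also prove that a strictly stationary, asymptotically flat vacuum spacetime of non-zero mass is locally Schwarzschild if it contains a totally umbilical hypersurface oblique to the Killing field, and that it cannot rotate if it is bounded by photon surfaces.
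\end{abstract}

\keywords{totally umbilical, Einstein manifold, Killing field, warped product, photon surface}

\maketitle

\section{Introduction}

Souam and Van der Veken \cite{SV} studied totally umbilical hypersurfaces in the presence of a unit Killing field. They showed that the product of a manifold with a line contains one that is neither vertical nor horizontal exactly when the manifold is locally a warped product. They also described the totally geodesic surfaces of three-manifolds with a unit Killing field, and found that a small number of them already forces constant curvature. The totally umbilical case for a general unit Killing field was left open. Later work treats products \cite{LS} and homogeneous spaces \cite{MS,Ni}. Among Einstein manifolds, there are results for symmetric spaces \cite{Ch} and for special holonomy \cite{JMS}.

Two general problems lie behind these results.
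\begin{enumerate}
\item Which manifolds contain a totally umbilical hypersurface that can be moved, by a Killing field or in any other way, and what is the hypersurface?
\item How many totally umbilical hypersurfaces can a compact manifold of non-constant curvature contain?
\end{enumerate}

Without a curvature assumption there is a great deal of freedom. Proposition~\ref{normal} gives the local normal form for a unit Killing field. In dimension three, the case left open in \cite{SV}, it contains an arbitrary function of two variables. Our main purpose is to solve both problems for Riemannian Einstein manifolds of any dimension, with no assumption on the holonomy, the isometry group or the sign of the curvature.

A single hypersurface says little about an Einstein metric: by a theorem of Koiso \cite{K}, every analytic metric of constant scalar curvature occurs on a totally geodesic one. A moving hypersurface says much more. Theorem~\ref{local} shows that it is totally geodesic, or a fibre of a warped product, or one of an explicit family in a generalized Kottler metric or a C-metric. For spacelike foliations of four-dimensional spacetimes this goes back to Tr\"umper \cite{Tr} and Barnes \cite{Ba}. In higher dimensions, the closest results known to us assume that the metric is conformal to a product \cite{KR}, or assume compactness and a special form of the metric \cite{MP}. The new ingredient is Lemma~\ref{pencil}. Unless the curvature is very special, the evolution of the leaves is governed by a rational function of the conformal factor, and its behaviour at infinity is contradictory.

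Theorem~\ref{complete} singles out the Riemannian Schwarzschild spaces among complete Ricci-flat manifolds. Theorem~\ref{finite} answers the second question. In a compact Einstein manifold of non-constant curvature, every germ of a totally umbilical hypersurface with non-zero mean curvature closes up, and only finitely many hypersurfaces arise in this way. The totally geodesic ones are finite in number up to isometries of the universal cover. This may be compared with the theorem of Filip, Fisher and Lowe \cite{FFL} on closed totally geodesic hypersurfaces in negative curvature, from which we borrow the use of analytic sets.

The local argument works in any signature. Timelike totally umbilical hypersurfaces are the \emph{photon surfaces} of general relativity \cite{CVE}. The uniqueness theorems of \cite{Ce,CG,CCLS} assume that the spacetime is static and that the lapse is constant on the time slices of the surface. Theorem~\ref{stationary} and Corollary~\ref{rotation} concern spacetimes that are only stationary. An arbitrarily small piece of a moving photon surface forces the Schwarzschild metric, and a boundary made of photon surfaces excludes rotation. Here we assume that the mass is non-zero and that the Killing field is timelike in the region considered.

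\section{Preliminaries}

Let $(M^{n+1},g)$ be a connected semi-Riemannian manifold with Levi-Civita connection $\tn$. We also write $g=\la\cdot,\cdot\ra$. Hypersurfaces are smooth and non-degenerate. For a hypersurface $\Sigma$ we denote by $h$ the induced metric, by $\nabla$ its connection and by $N$ a unit normal, and we put $\delta=\la N,N\ra=\pm1$. The hypersurface is \emph{totally umbilical} if
$$\tn_XN=\lambda X\qquad (X\in T\Sigma)$$
for some function $\lambda$, and \emph{totally geodesic} if $\lambda=0$. The first notion is conformally invariant.

Except in Section~\ref{sec-unit}, we assume that $n\ge3$ and that $g$ is a real analytic \emph{Einstein} metric, $\Ric=n\Lambda g$. Analyticity is automatic in the Riemannian case \cite{DK}. The curvature operator on bivectors is normalized to be the identity on the unit sphere. It equals $\Lambda\,\mathrm{id}+\W$, where $\W$ is the Weyl operator. We write $W$ for the Weyl tensor of $h$, a circle for the trace-free part with respect to $h$, and
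$$Q=\frac{1}{n-2}\,\Ric_h^{\circ}.$$

\begin{lemma}\label{gauss}
On a connected totally umbilical hypersurface, $\lambda$ is constant, the scalar curvature is $n(n-1)(\Lambda+\delta\lambda^2)$, and for tangent vectors $X,Y$
\begin{align*}
\W(N\wedge X)&=-(n-2)\,N\wedge QX,\\
\W(X\wedge Y)&=W(X\wedge Y)+QX\wedge Y+X\wedge QY.
\end{align*}
\end{lemma}

\begin{proof}
The Codazzi equation reads $\widetilde R(X,Y)N=X(\lambda)Y-Y(\lambda)X$. Its trace gives $d\lambda=0$, so $\W$ preserves $\bigwedge^2T\Sigma$ and $N\wedge T\Sigma$. By the Gauss equation, on the first space $\W$ is the curvature operator of $h$ minus $(\Lambda+\delta\lambda^2)\,\mathrm{id}$. On the second, write $\W(N\wedge X)=N\wedge EX$. The Ricci contraction of $\W$ vanishes, so $\operatorname{tr}E=0$ and $\Ric_h-(n-1)(\Lambda+\delta\lambda^2)h+E=0$. All assertions follow.
\end{proof}

Consider the manifold of triples $(p,N,\lambda)$, where $N\in T_pM$ is a unit vector and $\lambda\in\R$. The vectors $X^{\mathrm{hor}}+\lambda X^{\mathrm{vert}}$ with $X\perp N$ form an analytic distribution $\D$ of rank $n$, along which $\lambda$ is constant. Its $n$-dimensional integral manifolds are exactly the lifts of totally umbilical hypersurfaces. In particular these hypersurfaces are analytic. The next lemma is essentially contained in \cite{K}.

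\begin{lemma}\label{koiso}
Near a point of a totally umbilical hypersurface $\Sigma$, the metric $g$ is determined up to isometry by $h$, $\lambda$, $\delta$ and $\Lambda$. If $\lambda=0$, the geodesic reflection in $\Sigma$ is a local isometry. If $Q=0$, then
\begin{equation}\label{warp}
g=\delta\,d\tau^2+\varphi(\tau)^2h,\qquad \varphi''=-\delta\Lambda\varphi,\quad\varphi(0)=1,\quad\varphi'(0)=\lambda .
\end{equation}
\end{lemma}

\begin{proof}
In Gaussian coordinates, $g=\delta\,d\tau^2+h_\tau$ is analytic. The tangential Einstein equations express $\partial_\tau^2h_\tau$ in terms of $h_\tau$, $\partial_\tau h_\tau$ and tangential derivatives of $h_\tau$. The Taylor series in $\tau$ is therefore determined by the initial values $h$ and $2\lambda h$. If $\lambda=0$, then $h_{-\tau}$ solves the same problem. If $Q=0$, so does \eqref{warp}, by Lemma~\ref{gauss}.
\end{proof}

We recall two standard facts. First, if $g=\rho^{-2}\hat g$ is Einstein, then
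\begin{equation}\label{conf}
\Ric_{\hat g}+(n-1)\rho^{-1}\hn^2\rho\quad\text{is a multiple of }\hat g.
\end{equation}
Second, let $f$ be a function on a surface whose Hessian is $a$ times the metric, and let $J$ be the Hodge operator on vectors. Then $J\nabla f$ is a Killing field. Where $\la\nabla f,\nabla f\ra$ is non-zero it is locally a function $G(f)$, and the metric, the factor $a$ and the Gaussian curvature are
\begin{equation}\label{surface}
\frac{df^2}{G(f)}+\varepsilon G(f)\,dt^2,\qquad a=\tfrac12G'(f),\qquad K=-\tfrac12G''(f),
\end{equation}
with $\partial_t=J\nabla f$ and $\varepsilon=\pm1$.

\section{Totally umbilical hypersurfaces transversal\\ to a unit Killing field}\label{sec-unit}

In this short section there is no assumption on the curvature. Along a hypersurface we decompose a Killing field as in \cite{SV}:
$$\xi=T+\nu N.$$
The orbits of a unit Killing field are geodesics, so a totally umbilical hypersurface everywhere tangent to it is totally geodesic. The transversal case is as follows.

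\begin{proposition}\label{normal}
Let $M$ be a Riemannian manifold with a unit Killing field $\xi$. There is a totally umbilical hypersurface through $p$ transversal to $\xi$ if and only if, near $p$,
$$M=I\times\Sigma,\qquad \xi=\partial_t,\qquad g=dt^2+2\,dt\,h(T,\cdot)+h,$$
where $T$ is a conformal field of $(\Sigma,h)$ with $\|T\|<1$. The hypersurface is then a level set of $t$.

If $\dim M=3$, there is such a surface not orthogonal to $\xi$ at $p$ if and only if there are coordinates around $p$ with $\xi=\partial_y+\partial_z$ and
$$g=\sin^2\theta\,(dx^2+dy^2)+\cos^2\theta\,dz^2,\qquad\theta=\theta(x,y-z)\in(0,\pi/2).$$
The surface is then a level set of $z$.
\end{proposition}

\begin{proof}
Flowing any transversal hypersurface $\Sigma$ along $\xi$ puts $g$ in the first form, with some field $T$ of norm less than one. On $T\Sigma$ the Killing equation reads $(\mathcal L_Th)(X,Y)=-2\nu\la\tn_XN,Y\ra$. As $\nu\ne0$, the hypersurface is totally umbilical exactly when $T$ is conformal. A nowhere zero field on a surface is conformal exactly when it equals $\partial_v$ in local isothermal coordinates $(x,v)$. Write $h=\sin^2\theta(x,v)(dx^2+dv^2)$ and put $y=v+t$, $z=t$.
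\end{proof}

\begin{remark}
The surfaces are totally geodesic exactly when $\theta$ depends only on $x$. After a change of the variable $x$, this is the metric of \cite[Theorem 2(3)]{SV}.
\end{remark}

\section{Einstein manifolds foliated by\\ totally umbilical hypersurfaces}

Suppose that the Einstein manifold $M$ is smoothly foliated by totally umbilical hypersurfaces. We work locally. Label the leaves by a parameter $s$, and identify them along the normal curves with the leaf $(\Sigma,h)$ given by $s=0$, which may be any leaf. Then $\partial_s=\nu N$ with $\nu>0$, and the induced metrics satisfy $\partial_sh_s=2\lambda(s)\nu h_s$. Hence
\begin{equation}\label{fol}
g=w^{-2}\big(h+\delta f^2ds^2\big),\qquad \partial_sw=-\lambda(s)f,\qquad w|_{s=0}=1,
\end{equation}
where $f=w\nu$. We regard $w$ and $f$ as functions on $\Sigma$ depending on $s$. The symbols $\nabla$, $d$, $Q$ and $W$ refer to the fixed manifold $(\Sigma,h)$. In the next three statements we assume that $\lambda(s)\neq0$.

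\begin{lemma}\label{evolution}
For every $s$ one has $(\nabla^2w)^\circ=(w^{n-1}-w)\,Q$.
\end{lemma}

\begin{proof}
The leaves are totally geodesic for $h+\delta f^2ds^2$, and the Ricci tensor of this metric restricts to $\Ric_h-f^{-1}\nabla^2f$ on them. By \eqref{conf},
$$(n-2)Q-f^{-1}(\nabla^2f)^\circ+(n-1)w^{-1}(\nabla^2w)^\circ=0.$$
In terms of the linear operator $\mathcal E(v)=(\nabla^2v)^\circ+vQ$, this says that $\mathcal E(f)/f=(n-1)\mathcal E(w)/w$. As $\lambda$ depends only on $s$, we may replace $f$ by $\partial_sw$. Thus $w^{1-n}\mathcal E(w)$ does not depend on $s$, and it equals $\mathcal E(1)=Q$.
\end{proof}

For a one-form $\alpha$ and a symmetric tensor $S$, put
$$(\alpha\wedge S)(X,Y,Z)=\alpha(X)S(Y,Z)-\alpha(Y)S(X,Z).$$
A tensor in $\bigwedge^2T^*\Sigma\otimes T^*\Sigma$ is uniquely the sum of a trace-free tensor and one of the form $\alpha\wedge h$. We define two linear maps with trace-free values by
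$$W[\alpha](X,Y,Z)=h(W(X,Y)\alpha^\sharp,Z),\qquad L[\alpha]=(n-1)\,\alpha\wedge Q+(Q\alpha)\wedge h .$$

\begin{lemma}\label{pencil}
At a point where $Q\neq0$, the map $\alpha\mapsto W[\alpha]-zL[\alpha]$ has a non-zero kernel for every $z\in\R$.
\end{lemma}

\begin{proof}
Put $\alpha=dw/w$ and $z=w^{n-2}$. Lemma~\ref{evolution} becomes
\begin{equation}\label{riccati}
(\nabla\alpha+\alpha\otimes\alpha)^\circ=(z-1)Q,\qquad dz=(n-2)z\alpha .
\end{equation}
Apply the exterior covariant derivative $d^\nabla$ to $\nabla^2w=(w^{n-1}-w)Q+\frac1n(\Delta w)h$ and use the Ricci identity. Modulo $T^*\Sigma\wedge h$ we obtain
$$W[dw]-dw\wedge Q\equiv\big((n-1)z-1\big)\,dw\wedge Q+w(z-1)\,d^\nabla Q .$$
If $C$ denotes the trace-free part of $d^\nabla Q$, it follows that
\begin{equation}\label{integrability}
W[\alpha]-zL[\alpha]=(z-1)C.
\end{equation}

Suppose that $W-z_0L$ is injective at a point $p_0$ with $Q(p_0)\ne0$. Then some $n\times n$ minor of $W-zL$ is a non-zero polynomial in $z$ at all points near $p_0$. Since $\partial_sw\neq0$, we can use $(p,z)$ as coordinates instead of $(p,s)$. By \eqref{integrability} and Cramer's rule, $\alpha=a(p,z)$ away from the zeros of the minor, where $a$ is a quotient of polynomials in $z$ whose coefficients are smooth in $p$. Now \eqref{riccati} gives
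\begin{equation}\label{rational}
\big(\nabla a+a\otimes a+(n-2)z\,a\otimes\partial_za\big)^\circ=(z-1)Q,
\end{equation}
where $\nabla a$ is taken with $z$ fixed. For each $p$ this holds on an interval of values of $z$. It is therefore an identity of rational functions, and we can let $z$ tend to infinity.

Pass to an open subset of $\Sigma$ on which $Q\ne0$ and the degrees of the numerator and the denominator of $a$ are constant. There $a=z^ka_k+O(z^{k-1})$ for some integer $k$, with $a_k\ne0$, and $\nabla a=O(z^k)$. If $k\le0$, the left side of \eqref{rational} is bounded and the right side is not. If $k\ge1$, the coefficient of $z^{2k}$ gives
$$\big(1+(n-2)k\big)(a_k\otimes a_k)^\circ=0.$$
This is impossible, since a tensor of rank one is not a multiple of $h$.
\end{proof}

We call a smooth orthogonal splitting $TM=D_1\oplus D_2$ \emph{adapted} if $D_1$ has rank two and there is a nowhere zero function $b$ such that
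$$\W=b\,\mathrm{id}\ \text{ on } D_1\wedge D_2,\qquad \W=-(n-1)b\,\mathrm{id}\ \text{ on }\textstyle\bigwedge^2D_1 .$$

\begin{proposition}\label{algebra}
Let $p$ be a point where $Q\ne0$. If $\operatorname{tr}Q^2=0$ at $p$, then $Q=\pm\alpha\otimes\alpha$ for a null covector $\alpha$. Otherwise there is an adapted splitting near $p$ with $N\in D_1$.
\end{proposition}

\begin{proof}
For each $z\ne0$ choose $\alpha_z\neq0$ with $W[\alpha_z]=zL[\alpha_z]$. Inserting $\alpha_z^\sharp$ in the last slot gives $0=(n-2)z\,\alpha_z\wedge Q\alpha_z$, so $\alpha_z$ is an eigenvector of $Q$. Hence one eigenspace $E$, with eigenvalue $\kappa$, contains $\alpha_z$ for infinitely many $z$. If $L|_E$ had a left inverse $P$, all these $z$ would be eigenvalues of $P\circ W|_E$. So there is a non-zero $\alpha\in E$ with
$$0=L[\alpha]=\alpha\wedge\big((n-1)Q+\kappa h\big).$$
This means that $(n-1)Q+\kappa h=c\,\alpha\otimes\alpha$. Here $c\ne0$ because $Q\neq0$, and taking the trace gives $n\kappa=c\,h(\alpha,\alpha)$. If $\kappa=0$, we are in the first case.

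If $\kappa\neq0$, then $\alpha^\sharp$ is a multiple of a unit vector $e$, and $Q=-\frac{\kappa}{n-1}\mathrm{id}$ on $e^\perp$. Thus $\operatorname{tr}Q^2\ne0$ and $E=\R\alpha$, whence $W[\alpha]=zL[\alpha]=0$. Put $b=\frac{n-2}{n-1}\kappa$. For $v\in T_p\Sigma$ orthogonal to $e$, Lemma~\ref{gauss} gives
$$\W(N\wedge v)=b\,N\wedge v,\quad \W(e\wedge v)=b\,e\wedge v,\quad\W(N\wedge e)=-(n-1)b\,N\wedge e .$$
The same holds at all nearby points of all nearby leaves. As $\kappa$ is a simple eigenvalue, $D_1=\operatorname{span}(N,e)$ is smooth.
\end{proof}

In dimension four the next result is a known property of metrics of type D, compare \cite{WP,De}.

\begin{proposition}\label{bianchi}
Given an adapted splitting, put $\rho=|b|^{1/n}$. Then $D_1$ and $D_2$ are parallel for $\hat g=\rho^2g$. On simply connected open sets $\rho=x-y$, where $x$ is constant along $D_2$ and $y$ is constant along $D_1$. If $n\geq4$, one can take $y=0$.
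\end{proposition}

\begin{proof}
Regard $R'=\W-b\,\mathrm{id}$ as a tensor with four arguments. It vanishes whenever one argument is in $D_1$ and another is in $D_2$, and its Ricci contraction is $-nb\,g$. Let $X,Y,Z$ be sections of one of the two distributions, of rank $k$, and let $v,v'$ be sections of the other. The Bianchi identity
$$(\tn_v\W)(X,Y,Z,v')+(\tn_X\W)(Y,v,Z,v')+(\tn_Y\W)(v,X,Z,v')=0$$
reduces to
$$R'(X,Y,Z,\tn_vv')=\la v,v'\ra\big(X(b)\la Y,Z\ra-Y(b)\la X,Z\ra\big).$$
Contracting over $X$ and $Z$ gives
\begin{equation}\label{mean}
\la\tn_vv',Y\ra=(k-1)\la v,v'\ra\,Y(\log\rho).
\end{equation}
Now let $v_1,v_2$ be an orthonormal frame of $D_1$ and let $Y$ be a section of $D_2$. By \eqref{mean}, the $D_1$-component of $\tn_{v_i}Y$ is $-(n-2)Y(\log\rho)v_i$. Up to a common sign, the three terms of
$$(\tn_Y\W)(v_1,v_2,v_1,v_2)+(\tn_{v_1}\W)(v_2,Y,v_1,v_2)+(\tn_{v_2}\W)(Y,v_1,v_1,v_2)=0$$
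are therefore $-(n-1)Y(b)$, $(n-2)Y(b)$ and $(n-2)Y(b)$. So $(n-3)Y(b)=0$.

It follows that \eqref{mean} holds for both distributions with $k-1$ replaced by $1$. This says that both are totally geodesic for $\hat g$, hence parallel. Finally, \eqref{conf} gives $\hn^2\rho(D_1,D_2)=0$, so that $\rho=x-y$.
\end{proof}

\begin{lemma}\label{birkhoff}
Suppose that $\rho$ is constant along $D_2$. Let $r$ be a positive constant multiple of $1/\rho$, and define the constant $m\ne0$ by $b=-(n-2)mr^{-n}$. Then locally $g=g_B+r^2g_F$, with $B$ tangent to $D_1$ and $F$ tangent to $D_2$, and there is a constant $k$ such that
$$\la\tn r,\tn r\ra=V(r):=k-\Lambda r^2-2mr^{2-n},\qquad \Ric_{g_F}=(n-2)k\,g_F .$$
The Hessian of $r$ on $B$ is $\frac12V'(r)g_B$, and $J\tn r$ is a Killing field of $g$.
\end{lemma}

\begin{proof}
The form of $g$ follows from Proposition~\ref{bianchi}. Mixed planes have curvature $\Lambda+b$, so the Hessian of $r$ on $B$ is $-(\Lambda+b)r\,g_B=\frac12V'(r)g_B$. Hence $\la\tn r,\tn r\ra=V(r)$ for a suitable $k$. The Einstein equation along $F$ reads
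$$\Ric_{g_F}=\big(n\Lambda r^2+rV'+(n-2)V\big)g_F=(n-2)k\,g_F.$$
The field $J\tn r$ preserves both $g_B$ and $r$.
\end{proof}

We come to the classification. Below, $\varepsilon$ and $\varepsilon'$ are signs. In the Riemannian case all signs are positive and case (5) does not occur.

\begin{theorem}\label{local}
Let $M^{n+1}$, $n\ge3$, be an analytic Einstein manifold foliated by totally umbilical hypersurfaces. Every point of an open dense subset has a neighborhood in which one of the following holds.
\begin{itemize}
\item[(1)] The leaves are totally geodesic. Around each leaf $(\Sigma,h)$ the metric can be written as $\delta\nu^2dt^2+h$, where $\nu$ is a function on $\Sigma=\{t=0\}$.
\item[(2)] The leaves are Einstein and $\lambda\ne0$. Around each leaf the metric is the warped product \eqref{warp}.
\item[(3)] The metric is a generalized Kottler metric
$$g=\frac{dr^2}{V(r)}+\varepsilon V(r)\,dt^2+r^2g_F,\qquad V(r)=k-\Lambda r^2-\frac{2m}{r^{n-2}},$$
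with $m\neq0$ and $\Ric_{g_F}=(n-2)k\,g_F$. The leaves are products $\gamma\times F$, where $\gamma$ is a geodesic of $r^{-2}(dr^2/V+\varepsilon V\,dt^2)$.
\item[(4)] One has $n=3$ and the metric is a C-metric
$$g=\frac1{(x-y)^2}\left(\frac{dx^2}{G(x)}+\varepsilon G(x)\,dt^2+\frac{dy^2}{H(y)}+\varepsilon'H(y)\,d\theta^2\right),$$
where $G$ is a polynomial of degree three and $H=-\Lambda-G$. The leaves are products $\gamma\times F$, where $F$ is the $(y,\theta)$-surface and $\gamma$ is a geodesic of $dx^2/G+\varepsilon G\,dt^2$.
\item[(5)] The leaves are indefinite, and their trace-free Ricci tensor is $\pm\alpha\otimes\alpha$ for a non-zero null covector $\alpha$.
\end{itemize}
Conversely, the metrics in {\rm(3)} and {\rm(4)} are Einstein, and $\gamma\times F$ is totally umbilical for every non-null geodesic $\gamma$.
\end{theorem}

\begin{proof}
After removing a closed nowhere dense set, we may assume that each of $\lambda$, $Q$ and $\operatorname{tr}Q^2$, computed leaf by leaf, vanishes either identically or nowhere.

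If $\lambda=0$, then $g=\delta\nu^2ds^2+h$ by \eqref{fol}. The Einstein equations are $\nabla^2\nu=\nu(\Ric_h-n\Lambda h)$ and $\Delta\nu=-n\Lambda\nu$, and they contain no derivative with respect to $s$. Freezing $\nu$ at $s=0$ thus gives an Einstein metric, which is analytic by the second equation. It is isometric to $g$ by Lemma~\ref{koiso}, and we get (1).

Let $\lambda\ne0$. If $Q=0$, Lemma~\ref{koiso} gives (2). Otherwise Proposition~\ref{algebra} gives either (5) or an adapted splitting with $N\in D_1$. In the latter case $\hat g$ is locally a product metric on $B\times F$, by Proposition~\ref{bianchi}, and each leaf has the form $\gamma\times F$. Such a hypersurface is totally umbilical for $\hat g$ exactly when $\gamma$ is a geodesic. By \eqref{mean} we have $\lambda=-N(\log\rho)$, so $dx\ne0$. If $y$ is constant, Lemma~\ref{birkhoff} and \eqref{surface} give (3) on the dense set where $V(r)\neq0$.

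There remains the case $n=3$, $dy\ne0$. By \eqref{conf}, the Hessians of $x$ and $y$ on the two factors of $\hat g$ are multiples of the metrics. Let $K_1$ and $K_2$ be the Gaussian curvatures of the factors. The Weyl operator of $\hat g$ is $-\frac16(K_1+K_2)$ on $D_1\wedge D_2$, and it equals $\rho^{-2}\W$. Since $|b|=\rho^3$,
\begin{equation}\label{curv}
K_1+K_2=\pm6(x-y).
\end{equation}
If the gradient of $x$ or of $y$ were null on an open set, it would be parallel and the corresponding factor would be flat, contrary to \eqref{curv}. So \eqref{surface} applies to both factors on a dense set, with functions $G(x)$ and $H(y)$. By \eqref{curv} these are polynomials of degree three. The scalar curvature of $g$ is
$$12\Lambda=2\rho^2(K_1+K_2)+6\rho\big(G'(x)-H'(y)\big)-12\big(G(x)+H(y)\big).$$
This is an identity of polynomials, and putting $x=y$ gives $G+H=-\Lambda$. We obtain (4).

For the converse, the formulas in the proof of Lemma~\ref{birkhoff} show that (3) is Einstein. For (4), condition \eqref{conf} reduces to $G'(x)-G'(y)=\frac12(x-y)(G''(x)+G''(y))$, which holds for every cubic. The hypersurfaces $\gamma\times F$ are totally geodesic for the conformal product metric.
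\end{proof}

\begin{remark}
In (3) and (4), $\lambda$ is, up to sign, the Clairaut constant of $\gamma$ with respect to $\partial_t$. Photon surfaces of the Lorentzian C-metric were found in \cite{GW}. We do not determine the metrics in the indefinite case (5). It does occur: in Kaigorodov's Einstein metric $w^{-2}(2\,du\,dv+dx^2+dw^2+w^3du^2)$, take the hypersurfaces $w=w(u)$ with $w''=\frac32w^2$.
\end{remark}

\begin{corollary}\label{killing}
Let $M$ be a Riemannian Einstein manifold with a Killing field $\xi$, and let $\Sigma$ be a connected totally umbilical hypersurface that is not everywhere tangent to $\xi$. Then $\Sigma$ is totally geodesic, or it is locally a fibre of a warped product \eqref{warp}, or $M$ and $\Sigma$ are as in {\rm(3)} or {\rm(4)} near every point of an open dense subset of $\Sigma$.
\end{corollary}

\begin{proof}
By Lemma~\ref{koiso} we may assume that $\lambda\ne0$ and that $Q$ is not identically zero. By analyticity, $\nu\neq0$ and $Q\ne0$ on an open dense subset of $\Sigma$. There the images of $\Sigma$ under the flow of $\xi$ form a local foliation by congruent leaves, to which Theorem~\ref{local} applies.
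\end{proof}

\section{Global properties in the Riemannian case}

We first show, in any signature, that an adapted splitting cannot degenerate.

\begin{lemma}\label{extension}
If $M$ is simply connected, every germ of an adapted splitting extends to an analytic adapted splitting on all of $M$.
\end{lemma}

\begin{proof}
Let $\Phi$ be $\rho^{-1}$ times the area form of $D_1$. By Proposition~\ref{bianchi}, $\rho^3\Phi$ is parallel for $\hat g$, so $\Phi$ is a conformal Killing two-form of $g$. Such forms correspond to the parallel sections of a natural linear connection \cite{Se,GS}. This connection is analytic, so $\Phi$ extends analytically to $M$. The identity
$$\la\W\Phi,\W\Phi\ra\,\la\Phi,\Phi\ra^{n-1}=\pm(n-1)^2$$
holds on an open set, hence everywhere. Therefore $\la\Phi,\Phi\ra$ has no zeros, and $\rho=|\la\Phi,\Phi\ra|^{-1/2}$ and $b=\pm\rho^n$ extend analytically. Identify bivectors with skew endomorphisms. The identities
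$$\Phi\wedge\Phi=0,\qquad\W\Phi=-(n-1)b\,\Phi,\qquad\W[\Phi,\eta]=b\,[\Phi,\eta]\quad\text{for all bivectors }\eta$$
also persist. So $\Phi$ defines a non-degenerate plane field $D_1$. The commutators $[\Phi,\eta]$ span $D_1\wedge D_1^\perp$, and the splitting is adapted.
\end{proof}

Let $m>0$ and let $F^{n-1}$ be a compact Riemannian manifold with $\Ric_{g_F}=(n-2)g_F$. For $\Lambda=0$, $k=\varepsilon=1$ and a suitable period of $t$, the metric in Theorem~\ref{local}(3) closes up at $r^{n-2}=2m$ to a complete Ricci-flat metric on $\R^2\times F$. We call this a \emph{Riemannian Schwarzschild space}.

\begin{theorem}\label{complete}
Let $M$ be a complete Riemannian Einstein manifold of non-constant curvature. Suppose that some open subset is foliated by totally umbilical hypersurfaces that are not totally geodesic. Then $M$ is not compact. If $M$ is Ricci-flat, its universal cover is a Riemannian Schwarzschild space.
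\end{theorem}

\begin{proof}
By analyticity, $\W\ne0$ on a dense set. We can therefore choose a point $p$ with $\W(p)\neq0$ near which case (2), (3) or (4) of Theorem~\ref{local} holds.

Consider case (2). Use the frame $\partial_\tau$, $e_i/\varphi$, where the $e_i$ are orthonormal for $h$. The components of $\W$ are $\varphi^{-2}$ times functions on $\Sigma$. By induction, those of $\tn^j\W$ are $\varphi^{-2}$ times polynomials in $\varphi'/\varphi$ and $1/\varphi$ whose coefficients are functions on $\Sigma$. Along the normal geodesic through $p$, the function $\varphi^4\|\W\|^2$ is a positive constant for small $\tau$, and hence for all $\tau$. So $\varphi$ has no zeros, and the formulas for $\|\tn^j\W\|^2$ also hold for all $\tau$. Since $\lambda\neq0$, this forces $\Lambda<0$. In one direction $\varphi$ then tends to infinity while $\varphi'/\varphi$ stays bounded. If $M$ were compact, $\W$ would vanish to infinite order at an accumulation point of this half-geodesic, and thus identically. So in case (2), $M$ is neither compact nor Ricci-flat.

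In cases (3) and (4), the proof of Theorem~\ref{local} provides an adapted splitting, which we extend to the universal cover $\widetilde M$. There $\rho=x-y$ globally, and by analyticity $x$ is non-constant on every leaf of $D_1$. With respect to $\hat g$, on each such leaf $x$ has Hessian $\frac12G'(x)\hat g$, its gradient has squared norm $G(x)$, and the curvature is $K=-\frac12G''(x)$. In case (3) we take $y=0$, $x=1/r$ and $G(x)=kx^2-\Lambda-2mx^n$. In both cases $G'''(x)$ has no zeros on $\widetilde M$.

We claim that \emph{$x$ cannot attain both a maximum and a minimum on a $\hat g$-complete leaf $B$ of $D_1$}. A complete manifold carrying a non-constant function with Hessian proportional to the metric and with two critical points is conformal to a sphere \cite{Ta}. On a compact surface, the derivative of $K$ along a conformal field has integral zero \cite{BE}. For the gradient of $x$ this gives $\int_BG'''(x)\|\hn x\|^2=0$, a contradiction which proves the claim.

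Suppose that $M$ is compact. The function $b$ is a root of the characteristic polynomial of $\W$ in the ring of analytic functions on $\widetilde M$. This ring is an integral domain, so there are finitely many roots, and the deck transformations permute them. Hence $\rho$ descends to a finite cover of $M$. It attains its extrema, and $\hat g$ is complete. By de Rham's theorem $(\widetilde M,\hat g)$ is a product $B\times F$. Then $x$ attains its extrema on $B$, contrary to the claim.

Now let $\Lambda=0$ and consider case (4). At $p$ we have $x>y$ and $G(y)<0<G(x)$. Along a gradient line of $x$, the function $y$ is constant and the element of $g$-length is $dx/((x-y)\sqrt{G(x)})$. If $G$ had no root larger than $x(p)$, then $x$ would become infinite within finite length. Similarly, $G$ has a root smaller than $y(p)$. So $G$ has three simple roots, with $e_1<y(p)<e_2<x(p)<e_3$. On the leaf of $D_1$ through $p$ we have $G(x)\geq0$, hence $e_2\le x\le e_3$. Thus $\rho$ lies between two positive constants there, and the leaf is $\hat g$-complete. A gradient line of $x$ reaches both $e_2$ and $e_3$ within finite length, contrary to the claim.

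We are left with case (3) and $\Lambda=0$. The local warped product decomposition of the complete simply connected manifold $\widetilde M$ is global \cite{Hi}, so $\widetilde M=B\times_rF$ with complete factors. If $m<0$, then $V\ge V(r(p))>0$ on $(0,r(p)]$, and a gradient line of $r$ would reach $r=0$ within finite length. So $m>0$. Then $k>0$, and we rescale $r$ so that $k=1$. A gradient line of $r$ reaches the only zero of $V$ within finite length. In geodesic polar coordinates about its end point, $B$ is the plane with the metric $dr^2/V+V\,dt^2$. Finally, $F$ is compact by Myers' theorem.
\end{proof}

The next theorem makes no assumption of completeness on the hypersurfaces, and no assumption of symmetry on $M$.

\begin{theorem}\label{finite}
Let $M$ be a compact Riemannian Einstein manifold of non-constant curvature.
\begin{itemize}
\item[(1)] There is a finite, possibly empty, set of compact immersed totally umbilical hypersurfaces with the following property. Every connected totally umbilical hypersurface of $M$ that is not totally geodesic is contained in one of them.
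\item[(2)] Every connected totally geodesic hypersurface of the universal cover $\widetilde M$ is contained in a complete one, which is a component of the fixed set of an isometric involution. These complete hypersurfaces fall into finitely many congruence classes.
\end{itemize}
\end{theorem}

\begin{proof}
(1) Let $UM$ be the unit tangent bundle. Let $\ZZ\subset UM\times(0,\infty)$ be the union of the $n$-dimensional integral manifolds of $\D$. For a suitable choice of $N$, every hypersurface under consideration lifts to $\ZZ$.

Locally on $UM$, the distribution $\D$ has a frame $X_1,\dots,X_n$ that is analytic in $(p,N)$ and affine in $\lambda$. By Nagano's theorem \cite{Na}, a Lie algebra of analytic vector fields has an integral manifold through each point. So $\ZZ$ is given by the equations
$$X_1\wedge\dots\wedge X_n\wedge Y=0,$$
where $Y$ runs through the iterated brackets of the $X_i$. These equations are polynomial in $\lambda$. After multiplication by powers of $1/\lambda$ they are also analytic at $\lambda=\infty$. Locally finitely many of them suffice, because the ring of functions analytic near a compact cube is Noetherian \cite{Fr}. Hence $\ZZ$ is a semianalytic subset of the compact manifold $UM\times\R P^1$. It therefore has finitely many connected components \cite{BM}.

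Fix $\zeta\in\ZZ$ and a small analytic submanifold $\mathcal T$ through $\zeta$ that is complementary to $\D$. For $\zeta'\in\mathcal T$ and small $c\in\R^n$, let $\Psi(\zeta',c)$ be the image of $\zeta'$ under the time-one flow of $\sum c_iX_i$. Then $\Psi$ is a chart around $\zeta$ in which $\ZZ$ is the product of $\ZZ\cap\mathcal T$ with a ball.

Suppose that $\zeta$ is not isolated in $\ZZ\cap\mathcal T$. This analytic set then contains a regular arc $\zeta(s)$. The map $(s,c)\mapsto\Psi(\zeta(s),c)$ is an immersion, and for fixed $s$ it is the lift of a totally umbilical hypersurface $\Sigma_s$. If its projection to $M$ had rank $n$ everywhere, the $\Sigma_s$ would locally coincide, and so would their lifts. Hence the rank is $n+1$ somewhere, and the $\Sigma_s$ foliate an open set. This contradicts Theorem~\ref{complete}.

Thus $\ZZ$ is an embedded integral manifold of $\D$. Each of its components is closed in some $UM\times\{\lambda\}$, and so is compact. Their projections to $M$ are the required hypersurfaces.

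\medskip

(2) The local reflection of Lemma~\ref{koiso} extends to an isometric involution of $\widetilde M$, because $\widetilde M$ is complete, simply connected and analytic. This gives the first assertion.

Suppose that $\Sigma_i$ is an infinite sequence of pairwise non-congruent complete totally geodesic hypersurfaces, with reflections $\sigma_i$. After applying deck transformations and passing to a subsequence, there are points $p_i\in\Sigma_i$ converging to a point $p$, and $\sigma_i$ converges to an involution $\sigma$ fixing $p$. In the Lie group of isometries write $\sigma_i\sigma=\exp(2v_i)$ with $v_i\to0$. Conjugation by $\sigma$ inverts this element, so $\mathrm{Ad}_\sigma v_i=-v_i$ and $\sigma_i=\exp(v_i)\,\sigma\exp(-v_i)$. Therefore $\exp(-v_i)\Sigma_i$ is a component of the fixed set of $\sigma$, and its distance from $p$ tends to zero. For large $i$ it is the component through $p$, a contradiction.
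\end{proof}

\begin{remark}
Examples for (1) are found among Einstein metrics of the form $d\tau^2+f_1(\tau)^2g_{S^p}+f_2(\tau)^2g_{S^q}$, such as B\"ohm's metrics on spheres \cite{Bo}. A level set of $\tau$ is totally umbilical whenever $(f_1/f_2)'$ vanishes on it.
\end{remark}

\section{Totally umbilical hypersurfaces of\\ stationary vacuum spacetimes}

A \emph{strictly stationary spacetime} is a manifold $M=\R\times S$ with a metric
$$g=-u^2(dt+\omega)^2+g_S,$$
where $(S,g_S)$ is a connected Riemannian manifold of dimension $n\ge3$, and $u>0$ and $\omega$ are a function and a one-form on $S$. The Killing field $\xi=\partial_t$ has unit length for the conformal metric $u^{-2}g$, which has the same totally umbilical hypersurfaces as $g$. The spacetime is \emph{locally static}, or non-rotating, if $d\omega=0$. It is \emph{vacuum} if $\Ric=0$. In that case $g$ and $\xi$ are analytic, since the equations form an analytic elliptic system in harmonic coordinates adapted to $\xi$, see \cite{MzH}.

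An \emph{asymptotically flat end of mass $m$} is an open subset $E$ of $S$ with coordinates $q\in\R^n$, $|q|>R$, in which
\begin{gather*}
(g_S)_{ij}=\Big(1+\frac{2m}{n-2}|q|^{2-n}\Big)\delta_{ij}+o_2(|q|^{2-n}),\\
u=1-m|q|^{2-n}+o_2(|q|^{2-n}),\qquad\omega_i=o_2(|q|^{2-n}).
\end{gather*}
Here $o_2$ indicates that each of the first two derivatives gains a factor $|q|^{-1}$. The Kerr metric is an example. The \emph{Schwarzschild metric} is the metric of Theorem~\ref{local}(3) with $\Lambda=0$, $\varepsilon=-1$ and $F$ the unit sphere.

The Weyl operator of $g$ differs from that of the Schwarzschild metric by $o(|q|^{-n})$. Let $\Pi$ be the plane spanned by $\partial_t$ and the radial direction. Up to this error, $\W$ acts on $\bigwedge^2\Pi$, $\Pi\wedge\Pi^\perp$ and $\bigwedge^2\Pi^\perp$ as $m|q|^{-n}$ times
\begin{equation}\label{spectrum}
(n-1)(n-2),\qquad-(n-2),\qquad2,
\end{equation}
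respectively.

\begin{lemma}\label{infinity}
Let $m\ne0$. Every Killing field $\eta$ on $\R\times E$ commutes with $\xi$. If $\la\eta,\eta\ra$ is bounded near infinity, then $\eta$ is a constant multiple of $\xi$.
\end{lemma}

\begin{proof}
We use the standard asymptotics of Killing fields \cite[Proposition 2.1]{BC}. They are obtained, in any dimension, by integrating the linear system for $(\eta,\tn\eta)$ along rays of the slice $t=0$. The derivative $\tn\eta$ tends to a constant Lorentz-skew matrix $A$, and $\eta=Aq+o(|q|)$. If $A=0$, then $\eta$ tends to a constant vector, and if this vector vanishes as well, then $\eta=0$. In particular, the Killing field $[\xi,\eta]=\tn_\xi\eta-\tn_\eta\xi$ tends to $A\partial_t$, and its own matrix vanishes.

Suppose first that $A=0$. Then $[\xi,\eta]=0$, so $\eta$ projects to a field on $E$ that preserves $u$. If this field had a non-zero limit, one of its orbits would go to infinity. This is impossible, because $u\to1$ and $u\ne1$ near infinity. Hence $\eta-c\xi$ tends to zero for some constant $c$, and $\eta=c\xi$.

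In general, applying this to $[\xi,\eta]$ shows that $A\partial_t$ is a multiple of $\partial_t$. As $A$ is skew, $A\partial_t=0$ and $[\xi,\eta]=0$. So $A$ is a spatial rotation, and $\la\eta,\eta\ra=|Aq|^2+o(|q|^2)$ is bounded only if $A=0$.
\end{proof}

\begin{theorem}\label{stationary}
Let $M$ be a strictly stationary vacuum spacetime with an asymptotically flat end of mass $m\neq0$. Suppose that $M$ contains a totally umbilical hypersurface $\Sigma$, however small, and that at some point $\xi$ is neither tangent nor normal to $\Sigma$. Then $M$ is everywhere locally isometric to the Schwarzschild spacetime of mass $m$, with $\xi$ corresponding to the static Killing field.
\end{theorem}

\begin{proof}
The end is simply connected, so we may pass to the universal cover and assume that $M$ is simply connected. The translates of a small piece of $\Sigma$ foliate an open set, and they all have the same constant $\lambda$.

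Suppose that $\lambda=0$, and let $\sigma$ be the reflection in $\Sigma$. The local Killing field $\eta=\sigma_*\xi$ extends to the simply connected analytic manifold $M$, see \cite{No}. It commutes with $\xi$ on the end by Lemma~\ref{infinity}, and hence everywhere. The functions $\la\eta,\eta\ra$ and $\la\xi,\xi\ra$ are invariant under the flow of $\xi$ and agree on $\Sigma$. So they agree on an open set, and then on $M$. By Lemma~\ref{infinity}, $\eta$ is a multiple of $\xi$. But on $\Sigma$ we have $\xi=T+\nu N$ and $\eta=T-\nu N$ with $T\neq0$ and $\nu\ne0$. This is a contradiction, so $\lambda\neq0$.

By \eqref{spectrum}, the analytic function $\det\W$ is not identically zero. In cases (2) and (5) of Theorem~\ref{local} it would vanish on an open set, by Lemma~\ref{gauss}. So we obtain an adapted splitting, which extends to $M$ by Lemma~\ref{extension}.

Both $b$ and $-(n-1)b$ are eigenvalues of $\W$. Comparison with \eqref{spectrum} gives
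$$b=-(n-2)m|q|^{-n}(1+o(1)).$$
In particular $\rho|q|$ tends to a positive constant. If $n\geq4$, the first eigenvalue in \eqref{spectrum} is simple, so $D_1$ is asymptotic to $\Pi$. If $n=3$, the only decomposable elements of its eigenspace are those of $\bigwedge^2\Pi$ and $\bigwedge^2\Pi^\perp$. In this dimension $D_1$ and $D_2$ play symmetric roles, so we may again assume that $D_1$ is asymptotic to $\Pi$. Consequently, from every point $p$ far enough out there starts a curve $c(\tau)$ tangent to $D_1$ along which $|q|\to\infty$.

We show that $y$ is constant, which needs a proof only for $n=3$. Take a small vector $v\in D_2$ at $p$, and let $v(\tau)$ be its $\hat g$-parallel transport along $c$. On $D_2$ the metric $\hat g$ is comparable to $|q|^{-2}(dt^2+dq^2)$. Therefore the points $c_v(\tau)=\widehat{\exp}\,v(\tau)$ are defined and go to infinity. Since $\hat g$ is locally a product, $c_v$ is tangent to $D_1$. Thus $y$ is constant along $c$ and along $c_v$, while $x(c_v(\tau))=x(c(\tau))$. It follows that
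$$y(p)-y(\widehat{\exp}\,v)=\rho(c_v(\tau))-\rho(c(\tau))\longrightarrow0.$$
So $dy=0$ near infinity, and by analyticity on $M$.

We can now apply Lemma~\ref{birkhoff}, with $r$ scaled so that the constant $m$ of that lemma is the mass. Then $r/|q|\to1$. If $\mathcal R_F$ is the curvature operator of $g_F$, then
$$r^2\,\W|_{\bigwedge^2D_2}=\mathcal R_F-k\,\mathrm{id}+2mr^{2-n}\,\mathrm{id}.$$
Along $c$ the norm of $\mathcal R_F-k\,\mathrm{id}$ is constant and the other terms tend to zero. So $g_F$ has constant curvature $k$ near infinity, and by analyticity everywhere.

The Killing field $J\tn r$ is not identically zero, and its square $-V(r)$ is bounded near infinity. By Lemma~\ref{infinity} it equals $a\xi$ for a constant $a\neq0$. Thus $k-2mr^{2-n}=a^2u^2>0$ on $M$, and the expansion of $u$ gives $k=a^2=1$. By \eqref{surface}, $g$ is the Schwarzschild metric near every point, with $\xi$ as its static Killing field.
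\end{proof}

For a boundary that does not move, we complete the picture with the classical staticity argument of Lichnerowicz \cite{Li}. The boundary need not be connected, and nothing is assumed about the values of $u$ on it.

\begin{corollary}\label{rotation}
Let $M$ be a strictly stationary spacetime with an asymptotically flat end of non-zero mass. Let $\Omega\subset M$ be a connected closed domain on which $\Ric=0$ and whose boundary is a smooth timelike totally umbilical hypersurface. Assume that $\Omega\cap\{t=0\}$ is the union of a compact set and a neighborhood of infinity in $E$ that lies in the interior of $\Omega$. Then $\Omega$ is locally static. If $\xi$ is not everywhere tangent to $\partial\Omega$, the interior of $\Omega$ is locally Schwarzschild.
\end{corollary}

\begin{proof}
Suppose that $\xi$ is transversal to $\partial\Omega$ at some point. It is not normal there, since the normal is spacelike. A translate of a small piece of $\partial\Omega$ lies in the interior of $\Omega$. Let $S'$ be the projection of this interior to $S$. Theorem~\ref{stationary} applies to the vacuum spacetime $\R\times S'$ and gives both assertions.

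Otherwise $\Omega=\R\times S'$, where $S'$ is the union of a compact set and a neighborhood of infinity. If $X$ is tangent to $\partial\Omega$ and orthogonal to $\xi$, then
$$\tfrac12u^2d\omega(X,N)=-\la\tn_X\xi,N\ra=\lambda\la\xi,X\ra=0.$$
So $d\omega(N,\cdot)=0$ on $\partial S'$. The mixed components of the vacuum equations are $\operatorname{div}_{g_S}(u^3d\omega)=0$. We pair this with $\omega$ and integrate by parts over $S'$. The term on $\partial S'$ vanishes, and the term on a large coordinate sphere is $o(|q|^{2-n})$. Hence $\int_{S'}u^3\|d\omega\|^2=0$.
\end{proof}

\end{document}
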